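\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\newcommand{\heading}[1]{\par\bigskip\bigskip\noindent #1\par\nobreak\bigskip}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1:} }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof:} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{How Much Coarse Geometry of an Arithmetic Manifold Survives Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang proved that a noncompact arithmetic manifold has no metric of uniformly positive scalar curvature in the coarse class of its locally symmetric metric. We find the sharp form of this obstruction. In $\Q$-rank $q$ the coarse geometry is measured by $q$ height functions. A prescribed set of them can be kept coarsely Lipschitz by a complete metric of uniformly positive scalar curvature if and only if it has at most $q-3$ elements. If a metric in the coarse class has Ricci curvature bounded below, then its scalar curvature is negative somewhere, and for $q\ge2$ it has negative lower limit at infinity. Without the Ricci bound, positive scalar curvature cannot decay more slowly than quadratically, and this rate is attained if and only if $q\ge3$.
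\end{abstract}

\maketitle

\heading{I. Introduction}

Gromov and Lawson \cite{GL} found that the Dirac operator forbids uniformly positive scalar curvature on complete manifolds that are large in a metric sense. For a finite-volume quotient $M=\Gamma\backslash G/K$ this raises two problems, according to whether one fixes only the manifold or also its geometry at large scales. Block and Weinberger \cite{BW} solved the first: for irreducible $\Gamma$, a complete metric of uniformly positive scalar curvature exists exactly when $\Gamma$ is arithmetic of $\Q$-rank $q\ge3$. Chang \cite{Ch} solved the second: no such metric lies in the coarse class of the locally symmetric metric $g_0$.

These theorems sit at opposite ends of a scale. Seen from far away, $M$ is a finite union of $q$-dimensional orthants, whose coordinates $t_1,\dots,t_q$ we call {\it heights}. A metric in the coarse class of $g_0$ respects all the heights, while the metrics of Block and Weinberger resemble rays. How many heights can a metric of uniformly positive scalar curvature respect? And if it must respect the whole coarse class, is uniformity needed in Chang's theorem?

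Several relevant tools have appeared since \cite{Ch}. Coarse index theory now includes multi-partitioned index theorems \cite{SZ}, \cite{EW} and a codimension two obstruction \cite{HPS} that goes back to \cite{GL}. Gromov's quadratic decay theorem and cube inequality \cite{Gr1}, \cite{Gr2} make such obstructions quantitative, and they can be proved with Callias operators \cite{Ze}, \cite{WXY}. In the other direction, the constructions of \cite{BDS}, \cite{LNN}, \cite{LT} and \cite{KX} shorten distances at almost no cost in scalar curvature.

In this article we prove the following, in every dimension and with no irreducibility assumption. Here $\kappa$ is the scalar curvature, $d_0$ is the distance function of $g_0$, and $r$ is the $d_0$-distance from a base point.

\begin{enumerate}
\item A set $I$ of heights is coarsely Lipschitz for some complete metric of uniformly positive scalar curvature if and only if $|I|\le q-3$ (Theorem 1). The case $I=\emptyset$ is the criterion of Block and Weinberger, and the case $|I|=q$ contains Chang's theorem.
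\item Every metric in the coarse class has $\liminf r^2\kappa<\infty$. The class contains a metric with $\kappa\ge c(1+r)^{-2}$ for some $c>0$ if and only if $q\ge3$, and then its distance function can be taken uniformly close to $d_0$ (Theorem 2). So uniformity cannot simply be dropped from Chang's theorem.
\item If a metric in the coarse class has Ricci curvature bounded below, then $\inf\kappa<0$. For $q\ge2$ it even has $\liminf_{x\to\infty}\kappa(x)<0$ (Theorem 3).
\end{enumerate}

The obstruction in (1) and the decay estimate in (2) follow quickly from the cube inequality once suitable cubes are found in $M$. The matching constructions rest on the connectivity of parts of the Tits building, and on a variant of the shortening method of Lee and Topping \cite{LT} and Kazaras and Xu \cite{KX}. Statement (3) uses a different feature of $M$: the fibers over the walls of the orthants have nonamenable fundamental groups. Under a Ricci bound, the uniform Tits alternative of Breuillard and Gelander \cite{BG} turns this into a spectral gap along an entire wall. The idea of playing a spectral gap against the Lichnerowicz formula is due to Ono \cite{On}; see also Davaux \cite{Da}.

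One case remains open. When $q=2$ we do not decide whether the coarse class contains a metric of positive scalar curvature with faster than quadratic decay and Ricci curvature unbounded below.

\heading{II. The Picture at Infinity}

Throughout, $\mathbf G$ is a connected semisimple algebraic group over $\Q$ of $\Q$-rank $q\ge1$, and $X=G/K$ is the symmetric space of $G=\mathbf G(\R)$. The subgroup $\Gamma\subset\mathbf G(\Q)$ is arithmetic and torsion-free, and $M=\Gamma\backslash X$ has dimension $n$. The letters $c$ and $C$ denote positive constants whose values may change. We use the following standard facts \cite{Bo1}, \cite{BS}, \cite{Bo2}.

\stm{Faces} The space $X$ is the interior of a manifold with corners $\overline X$, and $\overline M=\Gamma\backslash\overline X$ is compact. There is one open face $e(P)$ for each rational parabolic subgroup $P$, and its stabilizer is $\Gamma_P=\Gamma\cap P$. The {\it type} of $P$ is the set $S\subseteq\{1,\dots,q\}$ of simple roots that are not roots of its Levi factor. We have $e(P)=X/A_P$, where the geodesic action of $A_P\cong\R^{|S|}$ is principal and commutes with $\Gamma_P$. The closure $\overline{e(P)}=\bigcup_{P'\subseteq P}e(P')$ is contractible. Two closed faces $\overline{e(P)}$ and $\overline{e(P')}$ meet in $\overline{e(P\cap P')}$ if $P\cap P'$ is parabolic, and are disjoint otherwise.

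\stm{Siegel sets} Let $P$ be minimal, with unipotent radical $U$. There are coordinates $(u,z,a)\in U\times X_P\times\R^q=X$, where $X_P$ is a Hadamard manifold or a point, and $e(P)=U\times X_P$. The functions $e^{-a_i}$ are boundary coordinates along $e(P)$, and
$$g_0=h_{z,a}+dz^2+|da|^2 .$$
Here $|da|^2$ has constant coefficients. The metric $h_{z,a}$ on $U$ is left-invariant, makes the root spaces orthogonal, and is nonincreasing in each $a_i$. The group $\Gamma\cap U$ is cocompact in $U$, and $N=\Gamma_P\backslash e(P)$ is a closed aspherical manifold. A {\it Siegel set} has the form $\omega\times\{a_i\ge b\text{ for all }i\}$ with $\omega\subset e(P)$ compact. The images of finitely many Siegel sets, attached to various minimal $P$, cover $M$.

\medskip
Choose mutually compatible collars, with coordinates $\rho_i\in[0,1)$, on the boundary hypersurfaces of $\overline M$ of type $\{i\}$. The {\it height} $t_i$ is $-\log\rho_i$ in the collar and $0$ elsewhere. Other choices change $t_i$ by a bounded amount. The map $t=(t_1,\dots,t_q)$ is proper. If $M_S$ is the union of the open faces of $\overline M$ of type $S$, with $M_\emptyset=M$, then
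$$\{t_i>0\text{ for all }i\in S\}=M_S\times(0,\infty)^S,$$
and on this set the remaining heights are pulled back from $M_S$. After shrinking the collars, we can fix a {\it cylindrical} metric $g_c$ on $M$, that is, one which on each set $\{t_i>0\}$ is the sum of $dt_i^2$ and a metric on $M_{\{i\}}$.

\stm{Definition} A function is {\it controlled} for a metric $g$ if its oscillation on $g$-balls of radius $1$ is bounded. The metric $g$ lies in the {\it natural coarse class} if the identity map $(M,d_g)\to(M,d_0)$ is a coarse equivalence.

\stm{Examples} (1) On a product of $q$ punctured tori, $t_i$ measures the distance along the cusp of the $i$-th factor. (2) For $\mathbf G=\mathrm{SL}_{q+1}$, a point of $M$ determines a lattice in $\R^{q+1}$. Up to bounded error, the heights are the logarithms of the ratios of its consecutive successive minima.

\stm{Lemma 1} We have $g_0\le Cg_c$ and $d_{g_c}\le Cd_0+C$. Hence $1+r$ is comparable to $1+|t|$, and a metric in the natural coarse class is complete and has all its heights controlled.

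\pf Fix a Siegel set and a metric $g_\omega$ on $e(P)$. Both $g_c$ and $g_\omega+|da|^2$ extend continuously to inner products on the bundle of vector fields tangent to the faces of $\overline X$. The Siegel set has compact closure in $\overline X$, so they are comparable on it. Since $h_{z,a}$ is nonincreasing in each $a_i$, we get $g_0\le Cg_c$.

Now let $x$ lie in the Siegel set, and let $y\in X$ be at $g_0$-distance at most $1$ from $x$. Their coordinates $z$ and $a$ differ by at most $1$. Translating $y$ by $\Gamma\cap U$ does not change these coordinates, and it puts $y$ in a fixed larger Siegel set, which we take to be a product of closed balls and an orthant. The comparison above then bounds the $g_c$-distance between the images of $x$ and $y$ in $M$. Subdividing geodesics gives $d_{g_c}\le Cd_0+C$. The last assertions follow because the heights are $1$-Lipschitz for $g_c$, and each point is within $g_c$-distance $|t|$ of the compact set $\{t=0\}$. \done

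The next notion is a version of the enlargeability of Gromov and Lawson.

\stm{Definition} A closed aspherical manifold $V$ is {\it large} if there is a constant $C$ with the following property. For every $\eps>0$ there is a smooth map $\beta:\widetilde V\to\R^{\dim V}$ of degree $\pm1$ over the origin, with $|\beta|\le C$ and $|d\beta|\le\eps$ everywhere, and $|\beta|\ge1$ outside a compact set.

\stm{Lemma 2} The manifolds $N$ and $N\times S^1$ are large.

\pf Give $\widetilde N=U\times X_P$ the invariant metric $h_{z,0}+dz^2$. Fix $z_0\in X_P$, put $h=h_{z_0,0}$, and identify $U$ with its Lie algebra by the exponential map. Let $\delta_s$ be the automorphism of $U$ that multiplies the root spaces of height $j$ by $e^{-js}$. For $s\ge0$ it contracts the left-invariant metric $h$ by at least the factor $e^{-s}$.

Let $\Theta$ be a smooth map from $U$ to the closed unit ball of its Lie algebra which, outside that ball, is the projection to the unit sphere along the orbits of $\delta_s$. It has degree one. It is Lipschitz for $h$, since $\Theta\circ\delta_s=\Theta$ as long as one stays outside the ball. Let $\Theta_0$ be the analogous map of Euclidean space with its usual dilations.

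The map $y=\exp_{z_0}^{-1}(z)$ is $1$-Lipschitz. Let $\zeta$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$\beta(u,z)=\bigl(\Theta_0(y/R),\ \zeta(|y|/R)\,\Theta(\delta_su)\bigr).$$
On $\{|y|\le2R\}$ the metrics $h_{z,0}$ are uniformly comparable to $h$. So $\beta$ has the required properties if first $R$ and then $s$ is taken large. For $N\times S^1$, append the component $\Theta_0(x/R)$, where $x\in\R$. \done

\heading{III. A Localized Dirac Obstruction}

Let $Y$ be a complete Riemannian $n$-manifold that deformation retracts onto a large closed submanifold $V$ of codimension $k$. We say that $\phi:Y\to\R^k$ {\it cuts out} $V$ if it can be deformed, with all zeros staying in one compact set, to a continuous map that vanishes exactly on $V$ and is a smooth submersion near $V$. We write $\|\cdot\|$ for the sum of the singular values of a linear map, so that $\|d\phi\|\le\sum_i|d\phi_i|$. The operator in the next proof is the one used in \cite{WXY}.

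\stm{Proposition 1} There is a constant $c_n$ for which the following holds. Let $\nabla$ be a metric connection on $Y\times\R^k$ with compactly supported curvature $F$. Let $\phi$ be a bounded smooth section that cuts out $V$, and suppose that $|\phi|^2-\|\nabla\phi\|$ has a positive lower bound outside a compact set. Put
$$Q=\tfrac14\kappa+|\phi|^2-\|\nabla\phi\|-c_n|F|.$$
Then there is no $c>0$ such that
\begin{equation}\label{gap}
\int_{\widetilde Y}|du|^2+Qu^2\ \ge\ c\int_{\widetilde Y}u^2
\end{equation}
for all compactly supported Lipschitz functions $u$ on the universal cover $\widetilde Y$.

\pf Suppose that (\ref{gap}) holds. Choose a compact set $Y_0$ that contains the zeros of the deformation of $\phi$, and outside which $|\phi|^2-\|\nabla\phi\|\ge\delta>0$. Choose $A$ with $A^2\ge1+\max_{Y_0}\|\nabla\phi\|$, and fix a positive $\eps<\min(c,\delta,1)$.

A smooth retraction $Y\to V$ lifts to a map $\nu:\widetilde Y\to\widetilde V$, which is proper and Lipschitz over each compact subset of $Y$. By completeness there are compactly supported functions $\zeta:Y\to[0,1]$, equal to $1$ on $Y_0$, with arbitrarily small gradient. Choosing first $\zeta$ and then the map $\beta$ in the definition of largeness, we arrange that $\psi=A\zeta\,\beta\circ\nu$ satisfies $\|d\psi\|\le\eps$.

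Then $\Phi=(\phi,\psi)$ is a bounded section of $E=\widetilde Y\times\R^n$, where we use the trivial connection on the new coordinates. Over $Y\setminus Y_0$ we have $|\Phi|^2-\|\nabla\Phi\|\ge\delta-\eps$. Over $Y_0$ the same quantity is at least $1-\eps$ outside a compact set. Deforming $\phi$ shows that the degree of $\Phi$ over the origin equals that of $\beta$ up to sign, so it is $\pm1$.

The manifold $\widetilde Y$ is contractible, so $T\widetilde Y\oplus E$ has a graded complex spinor bundle. Let $D$ be its Dirac operator. Let $\hat c$ be the self-adjoint Clifford action of $E$, which anticommutes with the Clifford action of $T\widetilde Y$. The odd operator $B=D+\hat c(\Phi)$ is essentially self-adjoint, and
$$B^2\ge D^2+|\Phi|^2-\|\nabla\Phi\|,\qquad D^2\ge\nabla^*\nabla+\tfrac14\kappa-c_n|F| .$$

By the first inequality $B$ is Fredholm \cite{An}. It stays Fredholm, with the same index, when $\Phi$ is replaced by $s\Phi$ with $s\ge1$, and when the data are changed on a compact set. So in computing the index we may assume that near each zero the metric and connection are flat and $\Phi$ is a linear isometry. As $s\to\infty$, Witten's localization \cite{Wi} expresses the index as a sum of indices of Bott--Dirac operators on $\R^n$, one for each zero. Each of these is $\pm1$ according to the sign of the zero \cite[\S2]{WXY}. Thus $\operatorname{ind}B=\pm1$.

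On the other hand, the two inequalities, Kato's inequality and (\ref{gap}) give $B^2\ge c-\eps>0$ on compactly supported sections. So $B$ is invertible, a contradiction. \done

The following is a form of Gromov's cube inequality; compare \cite{Gr2} and \cite{WXY}. We include the proof because $V$ need not be spin.

\stm{Corollary} Let $V$ be large, and give $\Omega=V\times\prod_{i=1}^k[a_i,b_i]$ any Riemannian metric. If $w_i$ is the distance between the $i$-th pair of opposite faces, then $\min\kappa\le4\pi^2\sum_i w_i^{-2}$.

\pf Otherwise we can choose $\ell_i<w_i$ with $\min\kappa>4\pi^2\sum\ell_i^{-2}$. Let $y_i$ be the coordinates on the second factor of $Y=V\times\R^k$. Smoothing the distance to a face and extending, we obtain smooth functions $x_i$ on $Y$, Lipschitz for a product metric, such that $|dx_i|<1$ on $\Omega$ and
$$x_i<-\ell_i/2\ \text{ on }\{y_i\le a_i\},\qquad x_i>\ell_i/2\ \text{ on }\{y_i\ge b_i\}.$$
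Extend the metric over $Y$ so that $|dx_i|<1$ everywhere and it is a large multiple of the product metric outside a compact set. Its scalar curvature is bounded below.

For any $A>0$, truncating the function $(\pi/\ell_i)\tan(\pi x/\ell_i)$ gives a smooth odd function $f_i$ with $0\le f_i'\le f_i^2+\pi^2/\ell_i^2$ and $f_i=A$ on $[\ell_i/2,\infty)$. The map with components $\phi_i=f_i(x_i)$ cuts out $V$. The quantity $|\phi|^2-\|d\phi\|$ is at least $-\pi^2\sum\ell_i^{-2}$ everywhere, and at least $A^2-\pi^2\sum\ell_i^{-2}$ outside $\Omega$. For large $A$ the function $Q$ therefore has a positive lower bound, contrary to Proposition 1. \done

From now on we fix a minimal $P$. We shall also apply Proposition 1 to the cover $\Gamma_P\backslash X$ of $M$, which contains $N\times(0,\infty)^q$ and deformation retracts onto each slice $N$.

\stm{Lemma 3} Let $g$ be a complete metric on $M$ with all heights controlled, and lift it to $Y=\Gamma_P\backslash X$. There are a constant $L$ and a smooth map $\tau:Y\to\R^q$ with $|d\tau_i|\le L$ such that the following hold.
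\begin{enumerate}
\item We have $|\tau_i-t_i|\le L$ wherever $\tau_i>L$.
\item The map $\tau$ is proper over $(L,\infty)^q$, and the preimage of this orthant lies in $N\times(0,\infty)^q$.
\item If a smooth map $f:\R^q\to\R^q$ has a single zero, which is nondegenerate and lies in $(L,\infty)^q$, then $f\circ\tau$ cuts out $N$.
\end{enumerate}

\pf Let $P_i\supseteq P$ have type $\{i\}$. Define $t_i'$ on $X$ to be $t_i$ in the collar of $\overline{e(P_i)}$ and $0$ elsewhere. It descends to $Y$, and the set where all the $t_i'$ are positive is $N\times(0,\infty)^q$.

The function $t_i'$ is controlled, because a path that enters or leaves the collar passes through $\{t_i=0\}$. Hence $|t_i'(x)-t_i'(y)|\le C\,d(x,y)+C$. The function $x\mapsto\inf_y\bigl(t_i'(y)+C\,d(x,y)\bigr)$ is then Lipschitz and within $C$ of $t_i'$. Smoothing it gives $\tau_i$ with $|d\tau_i|\le L$ and $|\tau_i-t_i'|\le L$. This proves (1) and (2). For (3), deform $\tau$ linearly to $t'$. \done

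\heading{IV. Uniformly Positive Scalar Curvature}

Our construction proceeds over the faces of $\overline M$ and needs two topological lemmas. For disjoint sets $S,J\subseteq\{1,\dots,q\}$, let $\partial_J\overline M_S$ be the union of the closed faces $\overline M_{S\cup\{j\}}$ with $j\in J$.

\stm{Lemma 4} If $|J|\ge3$, then $\dim M_S\ge6$ and each component of the pair $(\overline M_S,\partial_J\overline M_S)$ is $2$-connected.

\pf A component of $\overline M_S$ is covered by the contractible space $\overline{e(P')}$, with $P'$ of type $S$. The derived group of the Levi factor of $P'$ has $\Q$-rank at least $3$. Its symmetric space, and hence $e(P')$, has dimension at least $6$.

The preimage of $\partial_J\overline M_S$ is a union of contractible faces whose intersections are empty or contractible. It is therefore homotopy equivalent to the nerve of this family. That nerve is the subcomplex $\Delta_J$ of the Tits building $\Delta$ of the Levi factor spanned by the vertices with types in $J$. So it suffices to prove the well-known fact that $\Delta_J$ is $(|J|-2)$-connected for any spherical building $\Delta$.

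We use induction on the rank and downward induction on $J$. If $J$ contains all types, this is the Solomon--Tits theorem. If $i\notin J$, then $\Delta_{J\cup\{i\}}$ is obtained from $\Delta_J$ by coning off the type $J$ parts of the links of the vertices of type $i$. These links are buildings of smaller rank, so the subcomplexes coned off are $(|J|-2)$-connected. Hence $\Delta_J$ and $\Delta_{J\cup\{i\}}$ have the same homotopy groups in degrees at most $|J|-2$, and those groups vanish. \done

\stm{Lemma 5} Let $W$ be a compact manifold of dimension $d\ge6$. Suppose that $\partial W$ is the union of compact pieces $V_0$ and $V_1$ meeting along their common boundary, and that $(W,V_1)$ is $2$-connected. Then any complete metric of uniformly positive scalar curvature on the interior of $V_0$ extends to such a metric on $W\setminus V_1$, which is a product on a collar of the boundary. If $V_0$ is empty, then $W$ has a metric of positive scalar curvature that is a product near $\partial W$.

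\pf By Wall's theorem \cite{Wa}, a $k$-connected pair $(W,V_1)$ with $k\le d-4$ has a handle decomposition without handles of index at most $k$. Take $k=2$ and turn the decomposition over. Then $W$ is built from a collar on $V_0$ by finitely many handles of index at most $d-3$. So $W\setminus V_1$ is built from $\operatorname{int}V_0\times[0,1]$ by attaching these handles and then an open collar on the outgoing end.

Each handle performs a surgery of codimension at least $3$. By \cite{Ga} and \cite{Wh}, a metric of positive scalar curvature extends over the trace of such a surgery. The extension has positive scalar curvature, is a product near both ends, and is the product with an interval outside a neighborhood of the surgery sphere. Apply this to each handle in turn, and put a half-infinite product metric on the last collar. \done

Fix a smooth convex function $\eta$ with $\eta=0$ on $(-\infty,1]$, with $\eta>0$ on $(1,\infty)$, and with $\eta(x)=x-2$ for $x\ge3$.

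\stm{Theorem 1} Let $I\subseteq\{1,\dots,q\}$. The manifold $M$ has a complete metric of uniformly positive scalar curvature for which the heights $t_i$ with $i\in I$ are controlled if and only if $|I|\le q-3$. Moreover, if $|I|=q-2$ and $0<a_i<b_i$, then every complete metric $g$ satisfies
\begin{equation}\label{width}
\inf\kappa\ \le\ 4\pi^2\sum_{i\in I}d_g\bigl(\{t_i\le a_i\},\{t_i\ge b_i\}\bigr)^{-2},
\end{equation}
where the infimum is over the set on which $a_i\le t_i\le b_i$ for all $i\in I$.

\pf We first prove (\ref{width}). Let $P'\supseteq P$ have type $I$. The projection $\Gamma_P\backslash e(P')\to N$ is a principal bundle with group $A_P/A_{P'}\cong\R^2$, so it is trivial. Hence
$$N\times\R^2\times\prod_{i\in I}[a_i,b_i]$$
covers a component of the closed subset $M_I\times\prod[a_i,b_i]$ of $M$, and the lifted metric on it is complete.

Restrict the factor $\R^2$ to the annulus $S^1\times[1,R]$, and apply the Corollary with $V=N\times S^1$. The distance between the two faces given by the ends of $[1,R]$ tends to infinity with $R$, by completeness. The distances between the other opposite faces are at least those appearing in (\ref{width}). Letting $R\to\infty$ gives (\ref{width}).

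If $t_i$ is controlled, then the $i$-th distance in (\ref{width}) tends to infinity with $b_i$. So for $q\ge2$, uniformly positive scalar curvature is impossible once $q-2$ heights are controlled. For $q=1$, apply the Corollary to $N\times[1,R]\subset M$ and let $R\to\infty$.

\smallskip
Now suppose that the complement $J$ of $I$ has at least three elements. By downward induction on $S\subseteq I$, we construct complete metrics $g_S$ of uniformly positive scalar curvature on $M_S$ such that, for some $T$,
\begin{equation}\label{prod}
g_S=dt_i^2+g_{S\cup\{i\}}\quad\text{on }\{t_i>T\},\text{ for each }i\in I\setminus S.
\end{equation}
The metric $g_\emptyset$ will prove the theorem, since it makes $\max(t_i,T)$ a $1$-Lipschitz function for each $i\in I$.

For $S=I$, apply Lemmas 4 and 5 to the components of $\overline M_I$, with corners rounded and $V_0$ empty. Now let $H=I\setminus S$ be nonempty. By the inductive hypothesis, the right sides of (\ref{prod}) agree on overlaps. They define a metric $g'$ of uniformly positive scalar curvature on $\bigcup_{i\in H}\{t_i>T\}\subset M_S$. For large $R$ this open set contains the hypersurface
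$$\Sigma=\Bigl\{\sum_{i\in H}\eta(t_i/R)=1\Bigr\}.$$

We first make $g'$ a product near $\Sigma$. At a point of $\Sigma$, let $H'$ be the set of $i\in H$ with $t_i>R/2$. Near that point only these heights enter the equation of $\Sigma$, and $g'$ is the product of $g_{S\cup H'}$ with the Euclidean metric in these heights. So $\Sigma$ is locally the product of $M_{S\cup H'}$ with the $R$-fold dilate of a compact piece of a fixed convex hypersurface.

Write $g'=ds^2+h_s$ on the outer normal collar $0\le s\le1$ of $\Sigma$. Then $\partial_sh_s$ and $\partial_s^2h_s$ are $O(1/R)$, and the scalar curvature of $h_s$ is at least $\inf\kappa_{g'}-O(1/R)$, uniformly on $\Sigma$. Replace $h_s$ by $h_{\mu(s)}$, where $\mu:[0,1]\to[0,1]$ vanishes near $0$ and is the identity near $1$. For large $R$ this gives a complete metric of uniformly positive scalar curvature on the outer side of $\Sigma$. It is a product near $\Sigma$, and it equals $g'$ wherever $t_i>4R$ for some $i\in H$.

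Let $W$ be the closure in $\overline M_S$ of the inner side of $\Sigma$. Let $V_0$ be the closure of $\Sigma$, and put $V_1=W\cap\partial_J\overline M_S$. Pushing inward along the collars indexed by $H$ shows that $(W,V_1)$ is a deformation retract of $(\overline M_S,\partial_J\overline M_S)$. After rounding corners, Lemmas 4 and 5 extend $h_0$ over the inner side $W\setminus V_1$. By uniqueness of collars the two sides glue to a smooth metric $g_S$, which satisfies (\ref{prod}) with $T$ replaced by $4R$. \done

\heading{V. Decaying Scalar Curvature}

To produce metrics in the natural coarse class, we first find a metric that dominates $g_0$ and then shorten it along thin tubes. The strategy is that of \cite{LT} and \cite{KX}. We need the shortened metric to stay above $g_0$, so we give a direct construction. An inequality between metrics is meant as an inequality of quadratic forms.

\stm{Lemma 6} Let $n\ge4$, let $\sigma$ be a continuous function on $M$, and let $g>g_0$ be a metric with $\kappa_g>\sigma$. Given distinct points $p,p'$ and $\eps>0$, there is a metric $g'>g_0$ with $\kappa_{g'}>\sigma$ such that
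$$d_{g'}\le d_g+\eps,\qquad d_{g'}(p,p')\le d_0(p,p')+\eps .$$
It agrees with $g$ outside the $d_0$-ball of radius $d_0(p,p')+1$ about $p$.

\pf Complete a minimizing $g_0$-geodesic from $p$ to $p'$ to an embedded circle $\gamma$ inside the ball, parametrized by $g$-arclength $s$. Use Fermi coordinates $(s,y)$ for $g$, with $y\in\R^{n-1}$ and $\rho=|y|$. Put $\omega=ds/|ds|$ and $g^\perp=g-\omega^2$. Choose a smooth function $v(s)>0$ with $e^{-v}>|\gamma'|_{g_0}$, so close to equality that the integral of $e^{-v}$ along the geodesic is less than $d_0(p,p')+\eps$. For $0\le\lambda\le1$ define
$$\hat g_\lambda=e^{-2\lambda v}\omega^2+e^{2\lambda\theta}g^\perp ,$$
where $\theta>\max v$ is a constant.

We claim that for large $\theta$ all these metrics exceed $g_0$ along $\gamma$, and hence near $\gamma$. For $\lambda\le\lambda_0$, with $\lambda_0$ small, this follows from $\hat g_\lambda\ge e^{-2\lambda_0v}g$. For $\lambda\ge\lambda_0$ we have $\hat g_\lambda\ge e^{-2v}\omega^2+e^{2\lambda_0\theta}g^\perp$. This exceeds $g_0$ for large $\theta$, because $e^{-2v}\omega^2>g_0$ on the kernel $T\gamma$ of $g^\perp$. Fix such a $\theta$.

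Now let $\lambda$ be a smooth function of $y$ depending only on $\rho$. In coordinates, the scalar curvature of a metric is $g^{ac}g^{bd}(\partial_a\partial_bg_{cd}-\partial_a\partial_cg_{bd})$ plus a quadratic expression in its first derivatives. At $y=0$ we have $\hat g_\lambda=e^{-2\lambda v}ds^2+e^{2\lambda\theta}dy^2$. It follows that near $\gamma$
$$\kappa_{\hat g_\lambda}\ \ge\ \kappa_g-a\,\Delta\lambda-C\bigl(\lambda+|\partial\lambda|+|\partial\lambda|^2+\rho\,|\partial^2\lambda|\bigr),$$
where $\Delta$ is the Euclidean Laplacian in $y$ and
$$a=2\bigl((n-2)\theta-v\bigr)e^{-2\lambda\theta}\ge a_0>0 .$$

Take $\lambda=(1+\rho^2/\delta^2)^{-\alpha}$ with $0<\alpha\le1/4$, and put $\ell^2=\delta^2+\rho^2$. Since $n-1\ge3$,
$$-\Delta\lambda\ge\frac{\alpha\lambda}{\ell^2},\qquad|\partial\lambda|\le\frac{2\alpha\lambda}{\ell},\qquad|\partial^2\lambda|\le\frac{C\lambda}{\ell^2}.$$
Therefore $\kappa_{\hat g_\lambda}-\kappa_g\ge(a_0\alpha-C\alpha^2-C\ell-C\ell^2)\lambda/\ell^2$. Choosing first $\alpha$ and then $\rho_0$ small makes this nonnegative for $\rho\le\rho_0$ and $\delta\le\rho_0$.

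Cut $\lambda$ off to zero on $\rho_0/2\le\rho\le\rho_0$. In that region $\lambda\to0$ in $C^2$ as $\delta\to0$. So for small $\delta$ the resulting metric $g'$ satisfies $\kappa_{g'}>\sigma$ and $g'>g_0$. Since $\lambda=1$ on $\gamma$, it also satisfies the bound on $d_{g'}(p,p')$.

It remains to arrange that $d_{g'}\le d_g+\eps$. We have $g'\le e^{2\theta}g$, and $\theta$ does not depend on $\rho_0$. In a fixed closed tube about $\gamma$, choose a finite set disjoint from $\gamma$ that is $e^{-\theta}\eps/5$-dense for $d_g$. Join each pair of its points by a path that avoids $\gamma$ and is $g$-minimizing up to an error of $\eps/5$. Take $\rho_0$ so small that $g'=g$ along these paths. The inequality then holds for any two points of the tube. For arbitrary points, apply it to the first and last points at which a minimizing $g$-geodesic meets the tube. \done

\stm{Proposition 2} Let $n\ge4$, let $\sigma$ be continuous, and let $g_1>g_0$ satisfy $\kappa_{g_1}>\sigma$. For every $\eps>0$ there is a metric $g>g_0$ with $\kappa_g>\sigma$ and $d_g\le d_0+\eps$.

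\pf Put $A_k=\{k-1\le r\le k\}$, and choose $\eps_k\in(0,1)$ with
$$\sum_{k\ge1}(2k+1)\sum_{j\ge k}\eps_j\le\eps.$$
Starting from $g_1$, we modify the metric in stages. At stage $k$, take a finite set in the closed $1$-neighborhood of $A_k$ that is $\eps_k/10$-dense there for the current metric. Apply Lemma 6 successively to its pairs at $d_0$-distance at most $2$, with errors summing to at most $\eps_k/10$. This changes the metric only within $d_0$-distance $5$ of $A_k$, and it increases no distance by more than $\eps_k$. Afterwards, if $p\in A_k$ and $d_0(p,p')\le1$, the distance from $p$ to $p'$ is at most $d_0(p,p')+\eps_k$.

The changes are locally finite, so they converge to a smooth metric $g>g_0$ with $\kappa_g>\sigma$. All the metrics exceed $g_0$, so their minimizing geodesics between two given points stay in a fixed compact set. Hence the distance functions converge to $d_g$, and for $p,p'$ as above
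$$d_g(p,p')\le d_0(p,p')+\sum_{j\ge k}\eps_j.$$
Cut an arbitrary minimizing $g_0$-geodesic into pieces of length $1$ and a shorter final piece. At most $2k+1$ pieces start in $A_k$, and summing gives $d_g\le d_0+\eps$. \done

Fix a smooth odd nondecreasing function $\chi$ with $\chi'(0)>0$ and $\chi=1$ on $[1,\infty)$.

\stm{Theorem 2} Let $g$ be a metric in the natural coarse class, or more generally a complete metric with all heights controlled.
\begin{enumerate}
\item We have $\liminf_{x\to\infty}r(x)^2\kappa(x)<\infty$.
\item If $q=1$, then $\kappa$ is not everywhere positive. If $q=2$ and $\kappa>0$, then $\int_0^\infty R\,\min_{r\le R}\kappa\ dR<\infty$.
\end{enumerate}
Conversely, if $q\ge3$, there is $c>0$ such that for every $\eps>0$ the manifold $M$ has a metric $g$ with
$$\kappa\ge\frac c{(1+r)^2},\qquad g\ge g_0,\qquad d_0\le d_g\le d_0+\eps .$$
Thus the natural coarse class contains a metric with $\inf\,(1+r)^2\kappa>0$ if and only if $q\ge3$.

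\pf For (1), apply the Corollary to $N\times[R,2R]^q\subset M$ with $R$ large. Its opposite faces are at distance at least $cR$, and on it $r$ is comparable to $R$ by Lemma 1.

For (2), suppose that $\kappa>0$, and take $Y$, $\tau$ and $L$ from Lemma 3. If $q=1$, put $\phi=\delta\,\chi(\tau-2L-1)$ and use the trivial connection. For small $\delta$, the function $Q$ is positive on the compact set $\{|\tau-2L-1|\le1\}$, and elsewhere it is at least $\delta^2$. This contradicts Proposition 1.

If $q=2$, we use an area argument in the manner of \cite{GL}. Put $\sigma(R)=\min_{r\le R}\kappa$, and suppose that the integral diverges. Over the quadrant $(L+1,\infty)^2$ we have $\kappa\ge\sigma(C|\tau|)$, and the integral of $\sigma(C|x|)$ over this quadrant is infinite. So for any $\eps>0$ there are a closed square $\mathbb D$ in the quadrant and a smooth function $k$ supported in its interior with
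$$0\le k(x)\le\eps\,\sigma(C|x|),\qquad\int k=2\pi .$$

Give the trivial plane bundle over $\R^2$ a metric connection with curvature $k\,dx_1\wedge dx_2$. Outside $\mathbb D$ this connection is flat with trivial holonomy. It therefore has a parallel unit section there, whose winding number is $\pm1$. Extend this section over $\mathbb D$ to a smooth section $f$ with a single nondegenerate zero.

Pull the connection back by $\tau$, and put $\phi=\delta f\circ\tau$. Since $\tau$ is Lipschitz, we can choose $\eps$ so that $c_n|F|\le\kappa/8$. For small $\delta$, the function $Q$ is then positive on the compact set $\tau^{-1}(\mathbb D)$, and elsewhere it is at least $\delta^2$. Again this contradicts Proposition 1.

\smallskip
Now let $q\ge3$. Put $W=\{\sum_i\eta(t_i)\le1\}$ and $Z=\partial W$. By Lemmas 4 and 5, $W$ has a metric of positive scalar curvature that is a product near $Z$. Let $h$ be its restriction to $Z$.

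Let $\varphi_u$ be the flow of the vector field $\xi=\sum_i\eta(t_i)\,\partial/\partial t_i$. The map $(z,s)\mapsto\varphi_{\log s}(z)$ identifies $Z\times[1,\infty)$ with the closure of $M\setminus W$. Since $\eta(x)=x-2$ for $x\ge3$, the coordinate $s$ is comparable to $1+|t|$, and hence to $1+r$. In particular $\partial_s=\xi/s$ is bounded for $g_c$. Since $0\le\eta'\le1$, we also have $\varphi_u^*g_c\le e^{2u}g_c$ for $u\ge0$. By Lemma 1,
$$g_0\le Cg_c\le C'(ds^2+s^2h)\quad\text{on }Z\times[1,\infty).$$

Extend the metric of $W$ over the end as $ds^2+f(s)^2h$, where $f(s)=1+\delta\,\eta(s-1)$. Its scalar curvature there is
$$f^{-2}\bigl(\kappa_h-(n-1)(n-2)f'^2-2(n-1)ff''\bigr).$$
As $f''$ has compact support, this is at least $cs^{-2}$ for small $\delta$. A constant multiple $g_1$ of the resulting metric therefore satisfies $g_1>g_0$ and $\kappa_{g_1}>c(1+r)^{-2}$. Since $n\ge6$, Proposition 2 completes the proof. \done

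\heading{VI. Metrics with Ricci Curvature Bounded Below}

The metrics just constructed make the fibers of $t$ small by means of very thin tubes. A lower Ricci bound excludes this, because it converts a bound on diameter into a Poincar\'e inequality. Let $p:X\to M$ be the covering map.

\stm{Lemma 7} Let $g$ be a complete metric on $M$ with Ricci curvature bounded below, and let $\ell>0$. Let $\mathcal T\subseteq M$ be a closed set such that, at each $x\in\mathcal T$, two loops of length at most $\ell$ generate a free subgroup of rank two in $\pi_1(M,x)$. Then there is $c>0$ such that
$$\int_X|du|^2\ge c\int_{p^{-1}(\mathcal T)}u^2$$
for all compactly supported Lipschitz functions $u$ on $X$, with respect to the lift of $g$.

\pf The constants below depend only on $n$, $\ell$ and the Ricci bound. Lift $x\in\mathcal T$ to $\tilde x$, and let $a,b\in\Gamma$ correspond to the two loops. Put $B=B(\tilde x,2)$ and $B'=B(\tilde x,\ell+2)$, so that $B$, $aB$ and $bB$ lie in $B'$. For $\gamma\in\Gamma$, let $f(\gamma)$ be the mean of $u$ on $\gamma B$, and put $E_\gamma=\int_{\gamma B'}|du|^2$. Buser's Poincar\'e inequality \cite{Bu} on the ball $\gamma B'$ gives, for $s\in\{a,b\}$,
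$$|B|\,\bigl(f(\gamma s)-f(\gamma)\bigr)^2\le CE_\gamma,\qquad\int_{\gamma B}u^2\le|B|f(\gamma)^2+CE_\gamma .$$
The Laplacian of the $4$-regular tree has a spectral gap. Applying this on each coset of $\langle a,b\rangle$ gives
$$\sum_\gamma f(\gamma)^2\le C\sum_{\gamma,s}\bigl(f(\gamma s)-f(\gamma)\bigr)^2.$$
Hence $\sum_\gamma\int_{\gamma B}u^2\le C\sum_\gamma E_\gamma$.

Let $m(R)$ be the number of points of $\Gamma\tilde x$ in the open ball $B(\tilde x,R)$. A point over $B(x,1)$ lies in at least $m(1)$ of the balls $\gamma B$, and no point lies in more than $m(2\ell+4)$ of the balls $\gamma B'$. By the Bishop--Gromov inequality, a $1$-separated subset of $B(\tilde x,2\ell+4)$ has bounded cardinality, so $m(2\ell+4)\le Cm(1)$. Therefore
$$\int_{p^{-1}B(x,1)}u^2\le C\int_{p^{-1}B(x,\ell+2)}|du|^2 .$$
Sum this over a maximal $1$-separated subset of $\mathcal T$. The balls of radius $\ell+2$ about its points have bounded overlap, again by Bishop--Gromov. \done

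To find the loops we use the theorem of Breuillard and Gelander \cite[Theorem 1.1]{BG}. It states that for each finitely generated linear group that is not virtually solvable, there is an integer $m_0$ with the following property: for every symmetric generating set containing the identity, two words of length at most $m_0$ generate a free group of rank two.

\stm{Theorem 3} Let $g$ be a metric in the natural coarse class with Ricci curvature bounded below. Then $\inf\kappa<0$. If $q\ge2$, then $\liminf_{x\to\infty}\kappa(x)<0$.

\pf Take $Y$, $\tau$ and $L$ from Lemma 3. Let $P'\supseteq P$ have type $\{2,\dots,q\}$, and put
$$M'=\Gamma_{P'}\backslash e(P'),\qquad\mathcal U=M'\times(0,\infty)^{q-1}\subseteq M.$$
The group $\pi_1(\mathcal U)=\Gamma_{P'}$ is finitely generated and linear. The derived group of a Levi factor of $P'$ has $\Q$-rank one, so it contains a $\Q$-subgroup isogenous to $\mathrm{SL}_2$. Thus $\Gamma_{P'}$ is not virtually solvable. For a large constant $b$, put
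$$\mathcal T=\{x\in\mathcal U:\ t_1\le3L+2,\ \ t_i\ge b\text{ for }i\ge2\}.$$

We check that Lemma 7 applies to $\mathcal T$. Through each $x\in\mathcal T$ passes a copy of the compact connected set $\{t_1\le3L+2\}\subset M'$, which carries all of $\pi_1(\mathcal U)$. These copies have uniformly bounded diameter for $g_c$. By Lemma 1 and the coarse equivalence, the copy through $x$ lies in the $g$-ball $B(x,D)$, with $D$ independent of $x$ and $b$. Since the heights are controlled, we can fix $b$ so that $B(x,D+1)\subseteq\mathcal U$ for all $x\in\mathcal T$.

Every loop at $x$ in $B(x,D)$ is homotopic in $M$ to a product of loops at $x$ of length at most $2D+1$, and all loops of that length lie in $\mathcal U$. Hence the classes of the loops at $x$ of length at most $2D+1$ form a symmetric generating set of $\pi_1(\mathcal U,x)$. So Lemma 7 applies with $\ell=m_0(2D+1)$. Let $c_0$ be the resulting constant.

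Now define $\phi:Y\to\R^q$ by
$$\phi_1=\delta\,\chi(\tau_1-2L-1),\qquad\phi_i=A\,\chi(\tau_i/R-2)\quad(i\ge2),$$
where $R>b+L$. By Lemma 3 it cuts out $N$. There is a constant $C_1$, independent of $\delta$, $A$ and $R$, such that $|d\phi_1|\le C_1\delta$ and $\sum_{i\ge2}|d\phi_i|\le C_1A/R$. The scalar curvature is bounded below, so we can fix $\delta>0$ and $A$ with
$$\delta^2+C_1\delta\le c_0,\qquad A^2\ge c_0,\qquad A^2+\tfrac14\inf\kappa\ge c_0.$$
Outside the compact set $\tau^{-1}\bigl([2L,2L+2]\times[R,3R]^{q-1}\bigr)$, some component of $\phi$ is locally constant of maximal size. There $|\phi|^2-\|d\phi\|\ge\delta^2-C_1A/R$. So Proposition 1 applies, with the trivial connection, when $R$ is large.

Let $Y_R=\{\tau_i\ge R\text{ for all }i\ge2\}$ and $\eps_R=\max(0,-\inf_{Y_R}\kappa)$. We claim that
\begin{equation}\label{final}
Q+c_0\mathbf 1_{\mathcal T}\ \ge\ \delta^2-\tfrac14\eps_R-C_1A/R
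\end{equation}
on $Y$, where $\mathbf 1_{\mathcal T}$ is the indicator function of the preimage of $\mathcal T$. There are three cases.
\begin{enumerate}
\item Outside $Y_R$ some $\phi_i$ equals $-A$, and the claim follows from the choice of $A$ and $\delta$.
\item At a point of $Y_R$ with $\tau_1\notin[2L,2L+2]$, we have $|\phi_1|=\delta$ and $d\phi_1=0$.
\item The remaining points of $Y_R$ lie over $\mathcal T$ by Lemma 3, and $c_0-C_1\delta\ge\delta^2$.
\end{enumerate}

If the right side of (\ref{final}) were positive, Lemma 7 would give (\ref{gap}) on $\widetilde Y=X$, contrary to Proposition 1. Hence $\eps_R\ge2\delta^2$ for all large $R$, and in particular $\inf\kappa<0$. If $q\ge2$, then $Y_R$ lies over $\{t_2\ge R-L\}$, which leaves every compact subset of $M$ as $R\to\infty$. So $\liminf_{x\to\infty}\kappa(x)\le-2\delta^2$. \done

\stm{Remark} By Theorem 2, the Ricci hypothesis in Theorem 3 cannot be removed when $q\ge3$. For $q=2$ we expect that the natural coarse class contains no metric of positive scalar curvature at all, but we have not proved this. Such a metric would have to satisfy the integral bound of Theorem 2 and have Ricci curvature unbounded below. An analogous question about open three-dimensional handlebodies was recently answered by You and Zhang \cite{YZ}.

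\begin{thebibliography}{99}

\bibitem{An} N. Anghel, {\it An abstract index theorem on noncompact Riemannian manifolds}, Houston J. Math. {\bf 19} (1993), 223--237.

\bibitem{BDS} J. Basilio, J. Dodziuk and C. Sormani, {\it Sewing Riemannian manifolds with positive scalar curvature}, arXiv:1703.00984.

\bibitem{BW} J. Block and S. Weinberger, {\it Arithmetic manifolds of positive scalar curvature}, J. Differential Geom. {\bf 52} (1999), 375--406.

\bibitem{Bo1} A. Borel, {\it Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{Bo2} A. Borel, {\it Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 235--272.

\bibitem{BS} A. Borel and J.-P. Serre, {\it Corners and arithmetic groups}, Comment. Math. Helv. {\bf 48} (1973), 436--491.

\bibitem{BG} E. Breuillard and T. Gelander, {\it Uniform independence in linear groups}, Invent. Math. {\bf 173} (2008), 225--263.

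\bibitem{Bu} P. Buser, {\it A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 213--230.

\bibitem{Ch} S. Chang, {\it Coarse obstructions to positive scalar curvature in noncompact arithmetic manifolds}, J. Differential Geom. {\bf 57} (2001), 1--21.

\bibitem{Da} H. Davaux, {\it An optimal inequality between scalar curvature and spectrum of the Laplacian}, Math. Ann. {\bf 327} (2003), 271--292.

\bibitem{EW} A. Engel and C. Wulff, {\it The relative index in coarse index theory and submanifold obstructions to uniform positive scalar curvature}, arXiv:2506.14301.

\bibitem{Ga} P. Gajer, {\it Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. {\bf 5} (1987), 179--191.

\bibitem{Gr1} M. Gromov, {\it Metric inequalities with scalar curvature}, Geom. Funct. Anal. {\bf 28} (2018), 645--726.

\bibitem{Gr2} M. Gromov, {\it Four lectures on scalar curvature}, arXiv:1908.10612.

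\bibitem{GL} M. Gromov and H. B. Lawson, {\it Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES {\bf 58} (1983), 83--196.

\bibitem{HPS} B. Hanke, D. Pape and T. Schick, {\it Codimension two index obstructions to positive scalar curvature}, arXiv:1402.4094.

\bibitem{KX} D. Kazaras and K. Xu, {\it Codimension 2 drawstrings with scalar curvature lower bounds}, arXiv:2501.09149.

\bibitem{LNN} M.-C. Lee, A. Naber and R. Neumayer, {\it $d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, Geom. Topol. {\bf 27} (2023), 227--350.

\bibitem{LT} M.-C. Lee and P. Topping, {\it Metric limits of manifolds with positive scalar curvature}, arXiv:2203.01223.

\bibitem{On} K. Ono, {\it The scalar curvature and the spectrum of the Laplacian of spin manifolds}, Math. Ann. {\bf 281} (1988), 163--168.

\bibitem{SZ} T. Schick and M. E. Zadeh, {\it Large scale index of multi-partitioned manifolds}, arXiv:1308.0742.

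\bibitem{Wa} C. T. C. Wall, {\it Geometrical connectivity I}, J. London Math. Soc. (2) {\bf 3} (1971), 597--604.

\bibitem{Wh} M. Walsh, {\it Metrics of positive scalar curvature and generalised Morse functions, Part I}, Mem. Amer. Math. Soc. {\bf 209} (2011), no. 983.

\bibitem{WXY} J. Wang, Z. Xie and G. Yu, {\it A proof of Gromov's cube inequality on scalar curvature}, arXiv:2105.12054.

\bibitem{Wi} E. Witten, {\it Supersymmetry and Morse theory}, J. Differential Geom. {\bf 17} (1982), 661--692.

\bibitem{YZ} J. You and H. Zhang, {\it Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\bibitem{Ze} R. Zeidler, {\it Width, largeness and index theory}, arXiv:2008.13754.

\end{thebibliography}

\end{document}
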